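# A short proof of the existence of unimodal wave trains and solitons in convex FPU chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrmann proved that Fermi–Pasta–Ulam chains with a convex potential carry a four-parameter family of even, unimodal wave trains and, under super-quadratic growth, a three-parameter family of even, unimodal solitons. We prove both statements by one short argument, whose compactness step is a single application of Fatou's lemma. The argument uses super-quadraticity only to normalise the soliton. As a by-product we obtain a necessary and sufficient condition for a convex chain to have a supersonic unimodal soliton.

## 1. Introduction

We consider travelling waves of the chain

$$
\dot r_j=v_{j+1}-v_j,\qquad \dot v_j=\Phi_0'(r_j)-\Phi_0'(r_{j-1}),\qquad j\in\mathbb Z, \tag{1}
$$

with a convex potential $\Phi_0$.

### Known results

Friesecke and Wattis [FW] constructed solitary waves for super-quadratic potentials by concentration compactness. Smets and Willem [SW] and Pankov and Pflüger [PP] used mountain pass arguments, and Pankov and Rothos [PR] treated saturable nonlinearities. Filip and Venakides [FV] obtained wave trains for convex potentials by maximising the potential energy on an $L^2$-ball.

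Herrmann [H, Theorem 1.1] obtained wave trains and solitons with *even and unimodal* profiles, by carrying out this maximisation in an invariant cone. The difficult step is the strong compactness of maximising sequences on the line [H, Lemma 4.7 and Corollary 4.8]. Each profile is cut into a core and a tail. The core, the tail and their overlap are estimated separately, and a rescaling argument then excludes loss of norm. The extensions to other interactions in [HM1, HM2] and, in 2026, [HMM] follow the same scheme.

There are other proofs for special potentials. Stefanov and Kevrekidis [SK] construct bell-shaped waves in Hertzian chains. Chong, Kevrekidis, Biondini and Reichel [CKBR] treat quartic polynomial potentials on a two-dimensional lattice, using Riesz's rearrangement inequality and compactness in $L^p$ for $p>2$. These results do not cover general convex potentials.

### What is new

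We prove Herrmann's theorem under his hypotheses, including the prescribed norm, the maximising property and the supersonic speed. Instead of the potential energy $P$, we maximise $P(W)-\frac\lambda2\|W\|^2$. For solitons we take $\lambda$ *strictly larger* than the squared speed of sound. This simplifies the proof in two ways.

1. The functional has a density that is nonpositive outside one fixed interval, for all admissible profiles at once. Fatou's lemma therefore gives a maximiser. There is no cutting of profiles, no approximation error to control, and no comparison with a harmonic variational problem.
2. The maximiser solves the wave equation whether or not it lies on the boundary of the ball. Strong convergence, and the exclusion of loss of norm, are thus no longer needed to produce a wave.

The proof is in Section 3. Beyond calculus, it uses only Fatou's lemma and the basic facts about weak convergence in a Hilbert space.

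The second point also gives a stronger result, which to my knowledge is new. Supersonic unimodal solitons exist *if and only if* the potential exceeds its harmonic approximation at some point (Theorem 6).

### Borrowed ideas

The integral equation and the invariant cone come from [FV, H]. For $\lambda=0$, Lemma 4 is the "improvement" step of [H]. Related invariance principles on convex sets appear in [CM]. Our functional, with $\lambda$ *equal* to the squared speed of sound, occurs as an auxiliary quantity in [H, Lemma 4.7], but at that value the sign property above fails in general. The decay bound for unimodal functions in Lemma 3 is standard and is used, for example, in [HMM, CKBR]. Combining uniform decay with a sign condition near zero is familiar from the theory of scalar field equations [BL].

No result of these papers is used in the proofs below.

## 2. Setting and statement

Fix $r_0,v_0\in\mathbb R$ and $\gamma>0$, and put $\rho=\sqrt{2\gamma}$. Let

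$$
\Phi(r)=\Phi_0(r_0+r)-\Phi_0(r_0)-\Phi_0'(r_0)\,r,\qquad \beta=\Phi''(0).
$$

As in [H], we assume that **$\Phi$ is convex and $C^2$ on $[-\rho,\rho]$**. On this interval $0\le\Phi(r)\le Cr^2$ and $|\Phi'(r)|\le C|r|$. The number $\beta$ is the squared speed of sound.

For $0<L<\infty$ let $X=\mathbb R/2L\mathbb Z$, and for $L=\infty$ let $X=\mathbb R$. Norms and inner products are those of $L^2(X)$. Define

- $\mathcal U=\{W\in L^2(X): W\text{ is even and nonincreasing on }(0,L)\}$;
- $K=\{W\in\mathcal U:\int_XW=0\}$ if $L<\infty$, and $K=\mathcal U$ if $L=\infty$;
- $S=\{W\in K:\|W\|\le\rho\}$.

For $L=\infty$ the elements of $K$ are nonnegative. The set $S$ is bounded, closed and convex, hence weakly sequentially compact.

The averaging operator

$$
AW(x)=\int_{x-1/2}^{x+1/2}W(y)\,dy
$$

is symmetric and preserves evenness. The function $AW$ is locally absolutely continuous, with derivative $W(x+\frac12)-W(x-\frac12)$. By Cauchy–Schwarz and Fubini,

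$$
(AW)^2\le A(W^2),\qquad \int_XA(W^2)=\|W\|^2. \tag{2}
$$

In particular $\|AW\|\le\|W\|$. Cauchy–Schwarz also gives $|AW|\le\rho$ for $W\in S$. (If $2L<1$, first remove whole periods from the window of integration; they contribute zero.) So for $W\in S$ we may define

$$
P(W)=\int_X\Phi(AW),\qquad G(W)=\Pi A\,\Phi'(AW)\in L^2(X),
$$

where $\Pi$ subtracts the mean if $L<\infty$ and is the identity if $L=\infty$. Put

$$
M=\sup_SP<\infty .
$$

A *wave* is a nonzero $W\in K$ that solves

$$
\sigma^2W=G(W) \tag{3}
$$

for some $\sigma^2>0$. It is a *wave train* if $L<\infty$ and a *soliton* if $L=\infty$. It is *supersonic* if $\sigma^2>\beta$.

Since $AW$ is continuous, every wave is $C^1$. Differentiating (3) shows that

$$
r_j(t)=r_0+AW(j+\tfrac12+\sigma t),\qquad v_j(t)=v_0+\sigma W(j+\sigma t) \tag{4}
$$

solves (1). By Lemma 2 below, both profiles $r_0+AW$ and $v_0+\sigma W$ are even and unimodal, that is, monotone on $(0,L)$. The half-step shift in (4) is the same as in [H].

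**Theorem 1 (Herrmann's theorem).**

**(a) Wave trains.** *Let $L<\infty$ and $M>0$. Then $P$ attains its maximum on $S$, and every maximiser is a wave train with $\frac12\|W\|^2=\gamma$.*

**(b) Solitons.** *Let $L=\infty$, and assume*

$$
M>\beta\gamma, \tag{G}
$$

$$
P(sW)\ge s^2P(W)\quad\text{whenever } s\ge1 \text{ and } W,\,sW\in S. \tag{SQ}
$$

*Then $P$ attains its maximum on $S$, and every maximiser is a soliton with $\frac12\|W\|^2=\gamma$ and $\sigma^2\ge M/\gamma>\beta$. Every maximising sequence has a strongly convergent subsequence.*

Through (4), part (a) gives a family with the four parameters $r_0,v_0,L,\gamma$, where $r_0$ and $v_0$ are the mean values. Rescaling the phase to a fixed period replaces $L$ by the wave number. Part (b) gives a family with the three parameters $r_0,v_0,\gamma$, where $r_0$ and $v_0$ are the limits at infinity. As in [H], a family means a wave for each admissible value of the parameters.

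This is [H, Theorem 1.1] in its precise form [H, Theorem 3.1, Corollaries 4.8 and 4.9, Remark 4.10]. Conditions (G) and (SQ) together are the definition of "genuinely super-quadratic" in [H]. The condition $M>0$ is used in the proof of [H, Theorem 3.1], although it is not listed in the statement. It is necessary for the conclusion, and it fails, for instance, when $2L=1$. Section 4 proves this necessity and verifies all the hypotheses from explicit conditions on $\Phi$.

## 3. The proof

**Lemma 2.** *If $W\in S$, then $AW$ or $-AW$ belongs to $\mathcal U$, with $AW\in\mathcal U$ when $L=\infty$. Moreover, $G(W)\in K$.*

*Proof.* We first find a sign $\epsilon$ such that $\epsilon A$ maps $\mathcal U$ into itself. Let $Z\in\mathcal U$ and $0<x<L$, and recall that $(AZ)'(x)=Z(x+\frac12)-Z(x-\frac12)$ almost everywhere.

If $L=\infty$, this derivative is nonpositive because $|x+\frac12|\ge|x-\frac12|$. So $\epsilon=1$ works. If $L<\infty$, then $Z(y)$ is a nondecreasing function of $\cos(\pi y/L)$, and

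$$
\cos\frac{\pi(x+\frac12)}L-\cos\frac{\pi(x-\frac12)}L=-2\sin\frac{\pi x}L\,\sin\frac{\pi}{2L}.
$$

So any $\epsilon=\pm1$ with $\epsilon\sin\frac\pi{2L}\ge0$ works.

Thus $\epsilon AW\in\mathcal U$. Since $r\mapsto\epsilon\Phi'(\epsilon r)$ is nondecreasing, $\epsilon\Phi'(AW)\in\mathcal U$. Applying $\epsilon A$ and then $\Pi$ gives $G(W)\in K$. ∎

Now let **$\lambda=0$ if $L<\infty$**, and let **$\lambda>\beta$ if $L=\infty$**. Define $J(W)=P(W)-\frac\lambda2\|W\|^2$. By (2),

$$
J(W)=\int_Xe_W,\qquad\text{where}\quad e_W=\Phi(AW)-\tfrac\lambda2A(W^2).
$$

**Lemma 3.** *If $W_n\rightharpoonup W$ in $S$, then $\limsup J(W_n)\le J(W)$. Hence $J$ attains its maximum on $S$.*

*Proof.* Fix $x$. The $W_n$ converge weakly in $L^2(x-\frac12,x+\frac12)$, so $AW_n(x)\to AW(x)$ and $\liminf A(W_n^2)(x)\ge A(W^2)(x)$. Therefore

$$
\limsup e_{W_n}(x)\le e_W(x).
$$

By Fatou's lemma, it suffices to bound all $e_Z$, $Z\in S$, from above by one integrable function.

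We have $e_Z\le m:=\max_{[-\rho,\rho]}\Phi$, which settles the case $L<\infty$. Let $L=\infty$. Since $\lambda>\beta$, there is $\delta\in(0,\rho]$ with $\Phi(r)\le\frac\lambda2r^2$ on $[0,\delta]$. Since $AZ\in\mathcal U$,

$$
2|x|\,(AZ(x))^2\le\|AZ\|^2\le2\gamma .
$$

For $|x|\ge\gamma/\delta^2$ we thus have $0\le AZ(x)\le\delta$, and (2) gives

$$
e_Z(x)\le\tfrac\lambda2\big[(AZ(x))^2-A(Z^2)(x)\big]\le0 .
$$

So $e_Z\le m\,\mathbf 1_{\{|x|\le\gamma/\delta^2\}}$. ∎

**Lemma 4.** *If $W$ maximises $J$ on $S$ and $J(W)>0$, then $W$ is a wave with $\sigma^2\ge\lambda$. Moreover, $\sigma^2=\lambda$ or $\|W\|=\rho$.*

*Proof.* Write $G=G(W)$. Convexity of $\Phi$, symmetry of $A$ and the identity $\Pi(Z-W)=Z-W$ give

$$
P(Z)-P(W)\ge\langle G,Z-W\rangle\qquad\text{for all }Z\in S.
$$

Taking $Z=0$ shows $\langle G,W\rangle\ge P(W)>0$, so $G$ and $W$ are nonzero. Now put

$$
\sigma^2=\max\{\lambda,\ \|G\|/\rho\}>0,\qquad Z=G/\sigma^2 .
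$$

Then $Z\in S$ by Lemma 2, and $\sigma^2=\lambda$ or $\|Z\|=\rho$. Since $W$ is a maximiser,

$$
\begin{aligned}
0\ge J(Z)-J(W)&\ge\sigma^2\langle Z,Z-W\rangle-\tfrac\lambda2\big(\|Z\|^2-\|W\|^2\big)\\
&=\tfrac{\sigma^2}2\|Z-W\|^2+\tfrac{\sigma^2-\lambda}2\big(\|Z\|^2-\|W\|^2\big).
\end{aligned}
$$

In either case the last term is nonnegative. Hence $Z=W$, which is (3). ∎

**Proof of Theorem 1.** (a) Here $J=P$. Apply Lemmas 3 and 4. Since $\sigma^2>0=\lambda$, we get $\|W\|=\rho$.

(b) Put $\mu=M/\gamma$. By (G) we can choose $\lambda\in(\beta,\mu)$. Condition (SQ) with $s=\rho/\|W\|$ gives $P(W)\le\frac\mu2\|W\|^2$ for $W\in S\setminus\{0\}$. Therefore, for all $W\in S$,

$$
P(W)-\lambda\gamma\ \le\ J(W)\ \le\ \tfrac{\mu-\lambda}2\|W\|^2\ \le\ M-\lambda\gamma. \tag{5}
$$

Taking suprema shows that $\sup_SJ=M-\lambda\gamma>0$. By (5), every maximiser of $J$ has norm $\rho$, and $J$ and $P$ have the same maximisers. These exist by Lemma 3, and they are solitons with $\sigma^2\ge\lambda$ by Lemma 4. Since $\lambda\in(\beta,\mu)$ was arbitrary, $\sigma^2\ge\mu$.

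Finally, by (5) a maximising sequence for $P$ is also maximising for $J$. By Lemma 3, the limit of any weakly convergent subsequence maximises $J$, and so has norm $\rho$. As all terms have norm at most $\rho$, the convergence is strong. ∎

**Remarks.** Replacing $\Phi(r)$ by $\Phi(-r)$ gives the corresponding statements for nonpositive solitons. For $\frac12\le L<\infty$ one may also replace the condition $\int_XW=0$ by $W\ge0$ and omit $\Pi$. The same proof then gives the nonnegative periodic maximisers of [H, Lemma 3.2].

## 4. Explicit conditions on the potential

### Wave trains

The condition $M>0$ is necessary for a wave train in $S$ to exist. Indeed, $\Phi'$ vanishes wherever $\Phi$ does, so $P(W)=0$ implies $G(W)=0$.

The condition holds for every $\gamma$ if $1/(2L)$ is not an integer and $\Phi$ does not vanish on a whole neighbourhood of $0$. To see this, take $W=c\cos(\pi x/L)\in S$ with $c>0$. Then $AW=\frac{2L}\pi\sin(\frac\pi{2L})\,W$ takes both signs. By convexity, $\Phi$ is positive on at least one side of $0$. Hence $P(W)>0$.

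If $1/(2L)$ is an integer, then $A$ vanishes on $K$ and there is no wave train.

### Solitons

Let $L=\infty$. If $\Phi(r)/r^2$ is nondecreasing on $(0,\rho]$, then (SQ) follows by integrating $\Phi(sAW)\ge s^2\Phi(AW)$. Condition (G) is checked with test functions, as in [FW, H].

**Proposition 5.** *Each of the following conditions implies* (G).

1. *$\beta=0$ and $\Phi>0$ on $(0,\rho]$.*
2. *For some $h\in(0,\rho]$ we have $b:=2\Phi(h)/h^2>\beta$ and $\gamma>\Phi(h)/(b-\beta)$.*
3. *$\Phi(r)\ge\frac\beta2r^2+\eta r^p$ for all small $r\ge0$, where $\eta>0$ and $2<p<6$.*

*Proof.* (1) Every nonzero $W\in S$ has $P(W)>0$.

(2) Put $\ell=\gamma/h^2$. Then $\ell>\frac12$, because $\gamma>\Phi(h)/b=h^2/2$. The function $W=h\mathbf 1_{[-\ell,\ell]}$ lies in $S$, and $AW=h$ on an interval of length $2\ell-1$. Hence

$$
P(W)\ge(2\ell-1)\Phi(h)=b\gamma-\Phi(h)>\beta\gamma .
$$

(3) Take a smooth, compactly supported $w\in K$ with $\|w\|=\rho$, and let $W_n(x)=n^{-1/2}w(x/n)\in S$. By Taylor's formula, $AW_n-W_n$ is uniformly $O(n^{-5/2})$. Its support has length $O(n)$, so $\|AW_n-W_n\|=O(n^{-2})$.

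Also, $AW_n\to0$ uniformly. For some $c>0$ and all large $n$, we have $AW_n\ge cn^{-1/2}$ on an interval of length $cn$. Therefore

$$
P(W_n)\ge\beta\gamma-O(n^{-2})+\eta\,c^{p+1}n^{1-p/2}.
$$

This exceeds $\beta\gamma$ for large $n$, since $1-p/2>-2$. ∎

Suppose now that $\Phi$ is convex and $C^2$ on $\mathbb R$, and that $\Phi(r)/r^2$ is nondecreasing on $(0,\infty)$. Then Theorem 1(b) applies

- for all $\gamma>0$, in cases 1 and 3;
- for all large $\gamma$, whenever $\lim_{r\to\infty}2\Phi(r)/r^2>\beta$, by case 2.

This contains the criteria of [H, Remark 4.16, Lemmas 4.17 and 4.18]. Lemma 4.17 there requires the limit to exceed $\frac32\beta$.

## 5. A sharp criterion for solitons

This section is not needed for Theorem 1. Lemmas 2–4 did not use (SQ), and we show that they produce supersonic solitons for every convex potential that has one in $K$.

**Theorem 6.** *Let $L=\infty$, and let $\Phi$ be convex and $C^2$ on $\mathbb R$. The following are equivalent.*

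1. *$\Phi(h)>\frac\beta2h^2$ for some $h>0$.*
2. *There is a family of supersonic solitons in $K$ along which either $\frac12\|W\|^2$ or $\sigma^2$ takes every value in a nonempty open interval.*
3. *There is a supersonic soliton in $K$.*

Together with $r_0$ and $v_0$, statement 2 again gives three parameters.

*Proof.* (1)⇒(2). By Proposition 5(2), there is $\gamma_0$ such that (G) holds for all $\gamma>\gamma_0$. If each such $\gamma$ admits a supersonic soliton with $\frac12\|W\|^2=\gamma$, we are done.

Otherwise, fix a $\gamma>\gamma_0$ that admits none. For each $\lambda\in(\beta,M/\gamma)$ we have $\sup_SJ\ge M-\lambda\gamma>0$. Lemmas 3 and 4 then give a soliton with $\sigma^2\ge\lambda>\beta$. Its norm cannot be $\rho$, so $\sigma^2=\lambda$.

(2)⇒(3) is trivial.

(3)⇒(1). Let $W\in K$ be a supersonic soliton. Put $U=AW$ and $F=\Phi'(U)$, so that $\sigma^2W=AF$. The functions $W,U,F$ belong to $K$, are $C^1$, and vanish at infinity. Denote their maxima by

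$$
h=W(0)>0,\qquad u=U(0),\qquad f=F(0)=\Phi'(u).
$$

Define the integrable function $Q(x)=F(x)W(x-\frac12)+W(x)F(x-\frac12)$. Differentiating $U=AW$ and $\sigma^2W=AF$ gives the energy balance

$$
\frac{d}{dx}\Big[\Phi(U)+\tfrac{\sigma^2}2W^2\Big]=Q(x+\tfrac12)-Q(x).
$$

Integrating over $(0,\infty)$, we find

$$
\Phi(u)+\tfrac{\sigma^2}2h^2=\int_0^{1/2}Q .
$$

For all $x,y$ we have $(f-F(x))(h-W(y))\ge0$, that is, $F(x)W(y)\ge fW(y)+hF(x)-fh$. Applying this to both terms of $Q$ yields

$$
\int_0^{1/2}Q\ \ge\ f\,AW(0)+h\,AF(0)-fh\ =\ fu+\sigma^2h^2-fh .
$$

Combining the last two displays with convexity, we obtain

$$
\Phi(h)\ \ge\ \Phi(u)+f(h-u)\ \ge\ \tfrac{\sigma^2}2h^2\ >\ \tfrac\beta2h^2 . \qquad ∎
$$

## References

[BL] H. Berestycki and P.-L. Lions, *Nonlinear scalar field equations, I. Existence of a ground state*, Arch. Rational Mech. Anal. 82 (1983), 313–345.

[CKBR] C. Chong, P. G. Kevrekidis, G. Biondini and W. Reichel, *Traveling and dispersive shock waves in a two-dimensional Fermi–Pasta–Ulam–Tsingou lattice*, arXiv:2606.30353.

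[CM] C. Cowan and A. Moameni, *A new variational principle, convexity and supercritical Neumann problems*, arXiv:1702.06034.

[FV] A.-M. Filip and S. Venakides, *Existence and modulation of traveling waves in particle chains*, Comm. Pure Appl. Math. 52 (1999), 693–735.

[FW] G. Friesecke and J. A. D. Wattis, *Existence theorem for solitary waves on lattices*, Comm. Math. Phys. 161 (1994), 391–418.

[H] M. Herrmann, *Unimodal wavetrains and solitons in convex Fermi–Pasta–Ulam chains*, Proc. Roy. Soc. Edinburgh Sect. A 140 (2010), 753–785. Statement numbers refer to the preprint arXiv:0901.3736.

[HM1] M. Herrmann and K. Matthies, *Solitary waves in atomic chains and peridynamical media*, arXiv:1810.01476.

[HM2] M. Herrmann and K. Matthies, *Nonlinear and nonlocal eigenvalue problems: variational existence, decay properties, approximation, and universal scaling limits*, arXiv:1911.06018.

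[HMM] M. Herrmann, K. Matthies and J.-P. Meyer, *Existence of traveling waves in infinite range FPUT lattices*, arXiv:2601.23091.

[PP] A. Pankov and K. Pflüger, *Travelling waves in lattice dynamical systems*, Math. Methods Appl. Sci. 23 (2000), 1223–1235.

[PR] A. Pankov and V. M. Rothos, *Traveling waves in Fermi–Pasta–Ulam lattices with saturable nonlinearities*, Discrete Contin. Dyn. Syst. 30 (2011), 835–849.

[SK] A. Stefanov and P. G. Kevrekidis, *On the existence of solitary traveling waves for generalized Hertzian chains*, arXiv:1105.3364.

[SW] D. Smets and M. Willem, *Solitary waves with prescribed speed on infinite lattices*, J. Funct. Anal. 149 (1997), 266–275.
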